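# A short proof of global strong solvability for the two-dimensional full compressible Navier–Stokes equations with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Song proved global existence of strong solutions to the planar full compressible Navier–Stokes system for large data with far-field vacuum, when the bulk viscosity grows almost linearly in the density. We give a much shorter proof of their theorem, including all borderline cases. A scalar recursion over temperature levels bounds the dissipation, and one Lyapunov functional then bounds the density. Neither commutator estimates nor preliminary $L^p$ bounds on the density are needed.

## 1. Introduction

On $\mathbb R^2$ we consider

$$\begin{gathered}\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\operatorname{div}u\big)-\nabla P,\\ c_v\rho\dot\theta-\Delta K=Q-P\operatorname{div}u .\end{gathered}\tag{1}$$

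Here $\dot f=D_tf=f_t+u\cdot\nabla f$, the constants $\mu,c_v,\kappa_0,\alpha$ are positive, and

$$P=\rho\theta,\quad \kappa=\kappa_0\theta^\alpha,\quad K=\frac{\kappa_0\theta^{1+\alpha}}{1+\alpha},\quad Q=\frac\mu2|\nabla u+\nabla u^\top|^2+\lambda(\operatorname{div}u)^2 .$$

Put $h=2\mu+\lambda$ and assume

$$\lambda\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad\lambda\ge0,\qquad r|\lambda'(r)|\le C_\lambda h(r).\tag{2}$$

Let

$$L(r)=\log(e+r),\qquad\Lambda(r)=\int_1^r\frac{h(s)}s\,ds,\qquad D(r)=1+\sup_{0\le s\le r}\frac{s}{\mu+\lambda(s)} .$$

We assume one of the following conditions. The lower bounds on the viscosity are required only for large $r$.

- **(A)** $\alpha>1$ and $h(r)\ge cr/D_0(r)$, where $D_0\ge1$ is nondecreasing, $D_0\le CL^\beta$ for some $\beta<\frac12$, and $\int_2^\infty\frac{dr}{(e+r)L(r)D_0(r)}=\infty$.
- **(B)** $\alpha>1$, $\log D(r)/\log L(r)\to0$ as $r\to\infty$, and $\int_2^\infty\frac{\Lambda(r)}{r^2L(r)}dr=\infty$.
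- **(C)** $\mu+\lambda(r)\ge crL(r)^\gamma$ and $\alpha\ge\frac{2(1-\gamma)}{2+\gamma}$ for some $0\le\gamma<1$.
- **(D)** $\alpha=1$ and $\mu+\lambda(r)\ge cr/\Psi(\log\log(e^e+r))$, where $1\le\Psi\in C^1([1,\infty))$, $0\le s\Psi'(s)\le p\Psi(s)$ for some $p\ge0$, and $\int_2^\infty\frac{ds}{\Psi(s)\log(e+s)}=\infty$.

Fix $\eta_0>0$, $a_0>1$, $q>2$, and let $\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$. The data satisfy

$$\begin{gathered}\rho_0\ge0,\quad m_0=\textstyle\int\rho_0>0,\quad \bar x^{a_0}\rho_0\in L^1\cap H^1\cap W^{1,q},\quad\theta_0\ge\vartheta_*>0,\\ \nabla u_0\in H^1,\qquad\sqrt{\rho_0}u_0,\ \sqrt{\rho_0}\theta_0,\ \nabla\theta_0,\ \nabla K(\theta_0)\in L^2,\\ -\mu\Delta u_0-\nabla\big((\mu+\lambda(\rho_0))\operatorname{div}u_0\big)+\nabla(\rho_0\theta_0)=\sqrt{\rho_0}\,g_1,\quad g_1\in L^2 .\end{gathered}\tag{3}$$

**Theorem 1** (Lei–Song [LS]). *Assume (2), (3) and one of (A)–(D). Then (1), with $(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0)$, has a unique global strong solution such that, for all $0<t_*<T<\infty$,*

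$$\begin{aligned}&\bar x^{a_0}\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad\rho_t\in L^\infty(0,T;L^q),\\ &u\in C([0,T];H^1_{\rm loc})\cap L^\infty(0,T;L^\infty),\quad\nabla u\in C([0,T];L^2)\cap L^2(0,T;L^\infty),\\ &\nabla^2u\in L^2(0,T;L^2\cap L^q)\cap L^\infty(t_*,T;L^2),\\ &\theta\in L^\infty(t_*,T;L^\infty),\quad\theta^{-1}\in L^\infty(0,T;L^\infty),\\ &\nabla K\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\quad\nabla^2K\in L^\infty(t_*,T;L^2),\\ &\sqrt\rho\,\dot u\in L^\infty(0,T;L^2),\quad\nabla\dot u\in L^2(0,T;L^2),\quad u_t\in L^2(0,T;H^1_{\rm loc}),\\ &\sqrt{\rho\kappa}\,\dot\theta\in L^2(0,T;L^2)\cap L^\infty(t_*,T;L^2),\quad\nabla\dot K\in L^2(t_*,T;L^2).\end{aligned}\tag{4}$$

*The density tends to $0$ as $|x|\to\infty$, and $\int\rho|\theta-\theta_0|^2\le C_Tt$ for $t\le T$. Mass, momentum and the energy $E_0=\int\rho(\frac12|u|^2+c_v\theta)$ are conserved.*

### Previous results

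For barotropic flow with $\lambda=\rho^\beta$, large-data global solvability is due to Vaigant and Kazhikhov for $\beta>3$ [VK], Huang and Li for $\beta>4/3$ [HL], and Fan, Jiang, Li and Lü for $\beta>1$ [FJLL]. The case $\beta=1$ is due to Li, Liang and Ye [LLY] and to Fan, Huang and Lei [FHL].

For the full system, Fan, Song and Wang treat constant coefficients and small energy [FSW]. Lei and Song treat large data on periodic and bounded domains and with positive far-field density [LS′]. To our knowledge, [LS] contains the only previous proof of Theorem 1.

### What is new

The contribution of this paper is the proof. It is simpler than that of [LS] in four ways.

1. **No $L^p$ theory for the density.** The proof in [LS] rests on a Vaigant–Kazhikhov estimate, obtained from commutator bounds in Orlicz spaces with a time-dependent exponent. We need only the elementary logarithmic moment (14).
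2. **One recursion for (A)–(D).** The dissipation bound follows in every case from (12). In case (D), following one set along the flow replaces an infinite hierarchy of moments.
3. **One functional for the density bound.** In [LS], a coupled energy estimate loses a factor $\exp(CD^C)$. The loss is repaired by a second functional, a selection of density levels, a splitting into good and bad times, and a telescoping sum. Our functional has no such loss, so none of these steps occurs. The main tool is the scale-invariant Lemma 4.
4. **A shorter continuation.** We bound only the norms in (3), and never differentiate the temperature equation in time.

From [LS] we keep the use of Trudinger's inequality on temperature levels, logarithmic moments, the minimum principle, and the quantities $\xi$ and $E_2$ below. The time-dependent weight $1/(R\log R)$ appears in [FHL]. Material-derivative estimates go back to Hoff [H], and the logarithmic splittings to Brezis and Gallouet [BG]. All a priori estimates are proved here.

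### Quoted results

We start from the same local theory as [LS].

**Local well-posedness.** *Under the hypotheses of Theorem 1 there is a unique solution in the class (4) on some interval $[0,T_0]$. The time $T_0$ is bounded below in terms of the coefficients, $m_0$, $\vartheta_*$ and the norms in (3).*

This is the standard short-time theory with vacuum, developed for constant coefficients in [CK, LXZ, Wa]. It is quoted without proof for the present coefficients in [LS], and we do not reprove it either.

Besides the Sobolev and Calderón–Zygmund inequalities, we use four classical facts. Let $W=(1+|x|^2)^{1/2}$ and $w=W^{-4}$, and let $\bar v$ be the mean of $v$ with respect to $w\,dx$.

- **Moser's inequality** on the sphere [M], in stereographic coordinates: $\int\exp\big(4\pi(v-\bar v)^2/\|\nabla v\|_2^2\big)\,w\le C$.
- **Wente's inequality** [We, CLMS]: $|\int v\det\nabla u|\le C\|\nabla v\|_2\|\nabla u\|_2^2$.
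- **Stein's theorem** [S]: Riesz transforms are bounded on $L^2(|x|^\sigma dx)$ for $|\sigma|<2$.
- **The Beale–Kato–Majda inequality** [BKM, HL]:
$$\|\nabla u\|_\infty\le C(\|\operatorname{div}u\|_\infty+\|\operatorname{curl}u\|_\infty)\log(e+\|\nabla^2u\|_q)+C\|\nabla u\|_2+C .$$

## 2. Basic estimates

In all four cases there is $\beta<\frac12$ such that

$$h(r)\le C(1+r)^{C_\lambda},\qquad D\le CL^\beta,\qquad\int_e^\infty\frac{h(r)}{r^2\log r}\,dr=\infty .\tag{5}$$

The first bound follows from (2). For the second, note that $D\le CD_0$ in (A) and $D\le C$ in (C). In (D) we have $D(r)\le C\Psi(\log\log(e^e+r))$ and $\Psi(ts)\le t^p\Psi(s)$ for $t\ge1$. The divergence is immediate in (A) and (C). It follows from Tonelli's theorem in (B), and from the substitution $s=\log\log(e^e+r)$ in (D).

Write

$$d=\operatorname{div}u,\quad\omega=\partial_1u^2-\partial_2u^1,\quad J=\det\nabla u,\quad G=hd-P,\quad\nu=\rho/h .$$

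In spatial integrals, $h,L,D$ are evaluated at $\rho$. Thus $\nu\le D$ and $P^2/h=\rho\nu\theta^2$. Also

$$Q=hd^2+\mu\omega^2-4\mu J\ge\tfrac12hd^2,\qquad\int Q=\int(hd^2+\mu\omega^2)\ge\mu\|\nabla u\|_2^2 .\tag{6}$$

In the class (4), $u$ has a bi-Lipschitz flow that transports $\rho\,dx$. The energy identities below are justified by mollification and by cutoffs that are smooth functions of $\log\log|x|-n$. The cutoff errors vanish as $n\to\infty$ by Hardy's inequality: $v/(|x|\log|x|)\in L^2(|x|>2)$ whenever $\nabla v\in L^2$. In particular, mass, momentum and energy are conserved.

**Suppose from now on that the maximal existence time $T$ is finite.** Move the time origin to a positive time, so that all bounds in (4) hold on compact subintervals of $[0,T)$. Constants may depend on $T$, the coefficients and the new initial state, but not on $t<T$.

We have $\frac d{dt}\int\rho W\le\int\rho|u|\le C$ and the entropy identity

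$$\frac d{dt}\int\rho(c_v\log\theta-\log\rho)=\int\Big(\frac Q\theta+\frac{\kappa|\nabla\theta|^2}{\theta^2}\Big)=:\eta(t)-1 .$$

Since $\log\theta\le\theta$ and $\rho\log(1/\rho)\le\rho W+e^{-W}$, it follows that

$$\sup_{t<T}\int\rho\,(W+L+|u|^2+\theta)+\int_0^T\eta\,dt\le C .\tag{7}$$

Call a set $E$ **$s$-small** if $\int_E\rho\le E_0/(c_vs)$. The set $\{\theta>s\}$ is $s$-small, and the flow preserves this property.

**Lemma 2.** *There is $\theta_1\ge e$ such that the following hold, with $\|v\|_*=\|\nabla v\|_2+\|v\|_{L^\infty(\{\theta\le\theta_1\})}$. For $1\le j<\infty$, $f\ge0$ and $\varepsilon>0$,*

$$\int w|v|^j\le C_j\|v\|_*^j,\qquad\int\rho|v|^j\le C_j\|\rho\|_\infty^{1/5}\|v\|_*^j,\tag{8}$$

$$\int fv^2\le C\|v\|_*^2\Big(\varepsilon+\int f\log\Big(1+\frac f{\varepsilon w}\Big)\Big).\tag{9}$$

*The bounds (8) also hold for $v-\bar v$, with $\|\nabla v\|_2$ in place of $\|v\|_*$. If $s\ge e$ and $E$ is $s$-small, then*

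$$\int_E\rho\nu v^2\le C\|v\|_*^2\Big(s^{\alpha/2-1}+\int_E\rho\nu L\Big).\tag{10}$$

*Proof.* By (7), for large $\theta_1$ the set $\{|x|\le\theta_1,\ \theta\le\theta_1\}$ carries half the mass. Since $\int\rho L\le C$, its area is bounded below. Moser's inequality then gives $|\bar v|\le C\|v\|_*$, and hence $\int w\exp(cv^2/\|v\|_*^2)\le C$.

This yields (8), because $\int\rho|v|^j\le(\int\rho^{5/4}W)^{4/5}(\int w|v|^{5j})^{1/5}$. For (9), integrate $yz\le y\log(1+y)+e^z$ against $\varepsilon w\,dx$, with $y=f/(\varepsilon w)$ and $z=cv^2/\|v\|_*^2$.

For (10), take $f=\rho\nu\mathbf 1_E$ and $\varepsilon=1/s$. The logarithm in (9) is at most $C(L+\log(sW))$. Since $\nu\le CL$, we have $\nu\log(sW)\le C\nu L+\log^2(sW)$. Finally, for $0<\sigma<1$, Hölder's inequality gives

$$\int_E\rho\log^2(sW)\le C_\sigma s^\sigma\int_E\rho W^\sigma\le C_\sigma s^{2\sigma-1}.$$

Choose $\sigma\le\alpha/4$. ∎

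## 3. The dissipation bound

Set

$$S=e+\int Q,\qquad V=\int\frac{P^2}h,\qquad U(t)=e+\int_0^t\!\!\int Q .$$

**Proposition 3.** *For some $\varepsilon_0>0$,*

$$b:=S+V^{1+\varepsilon_0}+\int\frac{|\nabla K|^2}{(e+K)\log^2(e+K)}\in L^1(0,T).$$

*Proof.* **Step 1: a recursion.** Fix $I=[t_0,t_1]\subset[0,T)$. Test the temperature equation with $\phi(\theta)$, where $0\le\phi\le1$ is Lipschitz and nonincreasing. Since $Pd\le\frac12Q+P^2/h$,

$$\int_I\!\int\Big(\tfrac12\phi Q+|\phi'|\kappa|\nabla\theta|^2\Big)\le E_0+\int_I\!\int\phi\,\rho\nu\theta^2 .\tag{11}$$

For $s\ge2\theta_1$ define

$$\Pi(s)=1+\int_I\!\int_{\{\theta\le s\}}\rho\nu\theta^2,\qquad\chi(s)=s^{-\alpha/2}+s^{1-\alpha}\sup_{t\in I}\int_{\{\theta>s\}}\rho\nu L .$$

Let $\phi=1$ on $[0,s/2]$, $\phi=0$ on $[s,\infty)$, and let $\phi$ be affine in between. The function $v=1-\phi(\theta)$ vanishes on $\{\theta\le\theta_1\}$ and equals $1$ on $\{\theta>s\}$. By (11), $s^{1+\alpha}\int_I\|v\|_*^2\le C\Pi(s)$. Hence (10) gives

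$$\Pi(2s)-\Pi(s)\le4s^2\int_I\!\int_{\{\theta>s\}}\rho\nu v^2\le C_0\chi(s)\Pi(s).\tag{12}$$

Iterating, and using (11) with $\phi=1$, we obtain for every $s_0\ge2\theta_1$

$$U(t_1)-U(t_0)\le C\Pi(\infty)\le C\Pi(s_0)\prod_{i\ge0}\big(1+C_0\chi(2^is_0)\big).\tag{13}$$

**Step 2: a logarithmic moment.** Let $\Phi(r)=\int_1^{\max(r,1)}\sqrt{h(s)/s^3}\,ds$. Then $\rho|D_t\Phi(\rho)|^2\le hd^2\le2Q$. Integrating along trajectories and using Cauchy–Schwarz in time gives $\int\rho\Phi(\rho)^2\le CU(t)$.

For $r\ge1$ we have $\Phi(r)\ge\log r/\sqrt{D(r)}$. In case (C), also $1+\Phi\ge cL^{1+\gamma/2}$. Thus

$$\int\frac{\rho L^2}D\le CU(t),\qquad\text{and in case (C)}\quad\int\rho L^{2+\gamma}\le CU(t).\tag{14}$$

Put $D_M=D(\exp M^{2/(1-2\beta)})$. Where $D(\rho)>D_M$, (5) gives $D^2/L\le CL^{2\beta-1}\le CM^{-2}$. Therefore

$$\int_{\{D(\rho)>D_M\}}\rho DL\le C/M\qquad\text{whenever }M\ge U(t).\tag{15}$$

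**Step 3: $U$ is bounded.**

*Cases (A) and (B).* Take $t_0=0$ and $M=U(t_1)$. By (7) and (15), $\int\rho\nu L\le CD_M$ on $I$. So the product in (13) is bounded for $s_0=2\theta_1D_M^{1/(\alpha-1)}$. Since $\Pi(s_0)\le Cs_0^2$, every value $M$ of $U$ satisfies

$$M\le CD_M^{2/(\alpha-1)} .$$

Now $\liminf_{r\to\infty}\log D(r)/\log L(r)=0$. In (A) this holds because otherwise the integral would converge. So the displayed inequality fails for arbitrarily large $M$, and the continuous function $U$ is bounded.

*Case (C).* Let $\sigma=\frac{1-\gamma}{2+\gamma}\le\frac\alpha2$. Since $\nu\le CL^{-\gamma}$, Hölder's inequality and (14) give $\int_{\{\theta>s\}}\rho\nu L\le Cs^{\sigma-1}U^\sigma$. Hence $\chi(s)\le C(U(t_1)/s)^\sigma$. Also $\Pi(s)\le1+C|I|s$ by (7). With $s_0=2\theta_1U(t_1)$, (13) becomes

$$U(t_1)-U(t_0)\le C+C|I|\,U(t_1).$$

Thus $U(t_1)\le2U(t_0)+C$ on intervals of a fixed small length, and $U$ is bounded.

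*Case (D).* Here $D_M\le C\Psi(\log M)\le C\log^pM$. If $E$ is $s$-small and $s\ge U(t)$, then (14) and (15) give

$$\int_E\rho DL\le\frac Cs+D_s^{3/2}\Big(\int_E\rho\Big)^{1/2}\Big(\int\frac{\rho L^2}D\Big)^{1/2}\le C\Big(\frac{U(t)}s\Big)^{1/2}\log^{2p}s .\tag{16}$$

Let $j=6p+2$ and $n=2(j+p+1)$. We claim that there is $c_0>0$ such that, for all large $\ell$,

$$U(t_0)=e^\ell,\quad U(t_1)=e^\ell\ell^n\quad\Longrightarrow\quad\int_I\eta\,dt\ge\frac{c_0}{\Psi(\ell)} .$$

The claim suffices. If $U$ were unbounded, we could apply it along $\ell_{i+1}=\ell_i+n\log\ell_i$ and obtain

$$\int_0^T\eta\ge\sum_i\frac{c_0}{\Psi(\ell_i)}\ge\frac{c_0}n\int_{\ell_0}^\infty\frac{ds}{\Psi(s)\log s}=\infty,$$

contrary to (7).

To prove the claim, write $\Psi=\Psi(\ell)$ and suppose that $\int_I\eta<c_0/\Psi$. Put $M=e^\ell\ell^n$ and $s_0=e^\ell\ell^j$, so that $D_M\le C\Psi$. Let $E(t)$, $t\in I$, be any $s_0$-small set moving with the flow, and set

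$$y(t)=e^{-\ell/2}+\int_{E(t)}\rho L .$$

By (16), $\Psi y(t_0)\le C\ell^{3p-j/2}=C/\ell$. By (15),

$$s_0^{-1/2}+\int_{E(t)}\rho\nu L\le C\Psi y .$$

Since $\alpha=1$, we have $\|\sqrt\theta\|_*^2\le C\eta$. So (10) yields

$$|y'|\le\int_E\rho|d|\le\Big(\int\frac{hd^2}\theta\Big)^{1/2}\Big(\int_E\rho\nu\theta\Big)^{1/2}\le C\eta\sqrt{\Psi y}.$$

Hence $\sqrt{\Psi y}\le C(\ell^{-1/2}+c_0)$ on $I$. We may choose the moving set to equal $\{\theta>s_0\}$ at any given time in $I$. Thus, for small $c_0$ and large $\ell$,

$$1+C_0\chi(s)\le\sqrt2\qquad\text{for all }s\ge s_0 .$$

The factors in (13) with $2^is_0<M\ell^j=s_0\ell^n$ therefore have product at most $C\ell^{n/2}$. The other factors have bounded product, because by (16) the corresponding values of $\chi$ sum to at most $C\ell^{2p-j/2}$. Finally, (7) and (15) give $\Pi(s_0)\le C(D_Ms_0+s_0^2/M)\le C\ell^ps_0$. So (13) implies

$$\ell^n-1\le C\ell^{n/2+j+p}=C\ell^{n-1},$$

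which is false for large $\ell$. This proves the claim.

**Step 4: conclusion.** Since $U$ is bounded, the estimates above give in every case $\chi(s)\le Cs^{-3\varepsilon_0}$ for large $s$, with some $\varepsilon_0>0$, uniformly in $I$. Thus $\Pi(\infty)\le C$ by (13). Summing (12) over dyadic $s$ with weights $s^{2\varepsilon_0}$ gives

$$\int_0^T\!\!\int\rho\nu\theta^{2+2\varepsilon_0}\le C .$$

Since $\int\rho\nu\le C$, Hölder's inequality gives $V^{1+\varepsilon_0}\in L^1(0,T)$. For the last term of $b$, use (11) with $\phi=1/\log(e+K)$. ∎

From here on, conditions (A)–(D) enter only through (5) and Proposition 3.

## 4. Estimates at a fixed time

Define

$$R(t)=\sup_{s\le t}\max\big\{e,\ \|\rho(s)\|_\infty,\ \sqrt{\log S(s)}\big\},\qquad N=R\log R,\qquad\tau=R^{1/4}.$$

The function $R$ is nondecreasing and locally absolutely continuous on $[0,T)$. With $\xi=\dot d+d^2$, put

$$\begin{gathered}A=\|\sqrt\rho\,\dot u\|_2,\qquad Z^2=1+\|\nabla K\|_2^2,\qquad k=e+\|K\|_\infty,\\ H^2=\|\nabla\dot u\|_2^2+\int h\xi^2,\qquad B=\int\rho\kappa\dot\theta^2 .\end{gathered}$$

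We first bound $\theta$ from below. On $[0,t]$ we have $Q-Pd\ge-\frac12\bar\nu\rho\theta^2$, where $\bar\nu=D(R(t))$. Let $y$ solve $2c_vy'=-\bar\nu y^2$ with $y(0)=\inf\theta(0)$. Testing the equation for $\theta-y$ with $v=(y-\theta)_+$ gives

$$\frac{c_v}2\frac d{dt}\int\rho v^2+\int\kappa|\nabla v|^2\le0 .$$

Hence $v=0$ and $\theta^{-1}\le CD(R)$. By (5),

$$\nu+\kappa^{-1}+\nu\kappa^{-1}\le C\tau .\tag{17}$$

Identify $\mathbb R^2$ with $\mathbb C$ and put $F=G+i\mu\omega$. The momentum equation $\rho\dot u=\nabla G+\mu\nabla^\perp\omega$ becomes $(\partial_1+i\partial_2)F=\rho\dot u$. We have

$$\|\nabla F\|_2\le\sqrt R\,A,\qquad\|F\|_2^2\le CR^{C_\lambda}(S+V).$$

**Lemma 4.**
$$\|F\|_\infty\le C\sqrt N\,A+CR^{-20}b^{1/4}H^{1/2}.\tag{18}$$

*Proof.* Let $0<r<r_1$. Cauchy's formula, applied to $F$ times a cutoff at scale $r_1$, gives

$$|F(x)|\le\frac C{r_1}\|F\|_2+C\int_{|x-y|<r_1}\frac{\rho|\dot u|}{|x-y|}\,dy .$$

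By Cauchy–Schwarz, the annulus $r<|x-y|<r_1$ contributes at most $CA\sqrt{R\log(r_1/r)}$.

Let $O$ be the disc $|x-y|<r$, and let $m$ be the average of $\dot u$ over $O$. By the Hölder and Sobolev–Poincaré inequalities,

$$\int_O\frac{\rho|\dot u-m|}{|x-y|}\le CRr^{1/2}\|\dot u-m\|_{L^4(O)}\le CRrH .$$

Since $\rho\le R$, splitting at the radius $(\int_O\rho/R)^{1/2}$ gives $\int_O\rho/|x-y|\le C(R\int_O\rho)^{1/2}$. Therefore

$$\int_O\frac{\rho|m|}{|x-y|}\le C\sqrt R\,\|\sqrt\rho\,m\|_{L^2(O)}\le C\sqrt R\,\big(A+\sqrt R\,rH\big).$$

Altogether,

$$\|F\|_\infty\le CA\sqrt{R\,(1+\log(r_1/r))}+CRrH+CR^{C_\lambda/2}\sqrt b/r_1 .$$

Take $r=R^{-21}r_0$ and $r_1=R^{20+C_\lambda/2}r_0$, where $r_0=b^{1/4}H^{-1/2}$. If $H=0$, let $r_0\to\infty$. ∎

For the temperature, crude polynomial bounds suffice, because they enter only through logarithms.

**Lemma 5.** *Let $M=R+S+A+Z$ and $\mathcal L=\log(M+B)$. Then*

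$$\|P\|_j+\|\nabla u\|_j\le C_jM^{C_j}\quad(2\le j<\infty),\qquad b\le CM^C,\tag{19}$$

$$\int KQ\le CZS\log^{1/2}M,\tag{20}$$

$$k\le CZ\mathcal L^{1/2},\qquad Z\le Cb\,\mathcal L^{5/2}.\tag{21}$$

*Proof.* We have $\|K\|_*\le CZ$ and $\theta\le C(1+K)$. So (7) and (8) bound $\|P\|_j$ and $\int W^{1/6}P^2$ by powers of $M$. The same then holds for $V$, $b$ and $\|F\|_{H^1}$. Since $|d|+|\omega|\le C(|F|+P)$, (19) follows.

We next record a decay estimate. Suppose that $\Phi\in H^1$ and $f=(\partial_1+i\partial_2)\Phi\in L^1$. Cutting off at infinity shows that $\int f=0$ and that Cauchy's formula holds. Thus

$$\Phi(x)=\frac1{2\pi}\int\Big(\frac1{x-y}-\frac1x\Big)f(y)\,dy=\frac1{2\pi}\int\frac{y\,f(y)}{x(x-y)}\,dy .$$

Minkowski's inequality and scaling in $x$ give

$$\big\||x|^{1/6}\Phi\big\|_{3/2}\le C\big\||x|^{1/2}f\big\|_1,\qquad\|\Phi\|_{12/7}\le C\big\||x|^{1/6}f\big\|_1 .\tag{22}$$

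Take $\Phi=F$. By (7), $\||x|^{1/2}\rho\dot u\|_1\le CA$, so $\int|x|^{1/6}|F|^2\le CA\|F\|_3$. By Stein's theorem and (19),

$$\int W^{1/6}Q+\int Q^2\le M_1:=CM^C .$$

Since $\log(1+Q/w)\le C\log M_1+C(Q+W^{1/6})/M_1$, inequality (9) with $\varepsilon=1$ gives $\int K^2Q\le CZ^2S\log M$. Cauchy–Schwarz yields (20).

Now take $\Phi=\partial_1K-i\partial_2K$, so that $f=\Delta K=c_v\rho\dot\theta+Pd-Q$. By (7), (17) and the bounds just proved, $\|f\|_2+\|W^{1/6}f\|_1\le C(M+B)^C$. Hence (22) and Sobolev's inequality give

$$\|\nabla K\|_{12/7}+\|\nabla K\|_4\le C(M+B)^C .$$

Up to a constant, $K$ equals $\frac{x}{2\pi|x|^2}*\nabla K$. Splitting this integral at distances $r<1$ and $1/r$, we get

$$\operatorname{osc}K\le C\Big(r^{1/2}\|\nabla K\|_4+Z\log^{1/2}\frac1r+r^{1/6}\|\nabla K\|_{12/7}\Big).$$

Let $1/r$ be a large power of $M+B$, and recall that $\inf\theta\le\theta_1$. This gives $k\le CZ\mathcal L^{1/2}$. Finally, the definition of $b$ gives $Z^2\le1+bk\log^2k\le CbZ\mathcal L^{5/2}$. ∎

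## 5. The density bound

Put

$$\Gamma=\|F\|_\infty+\|d\|_\infty,\qquad E_1=A^2-4\int GJ,\qquad E_2=Z^2-2\int KQ .$$

**Lemma 6.** *For almost every $t$,*

$$A^2\le C\sqrt{S+V}\,H+C\sqrt R\,AS,\tag{23}$$

$$S'+2A^2\le2\sqrt V\,H+C\Gamma S,\tag{24}$$

$$E_1'+cH^2\le C\Gamma^2S+C\tau B,\tag{25}$$

$$E_2'+2c_vB\le Ck\sqrt S\,\big(H+\Gamma\sqrt S+\sqrt{R\tau B}\big).\tag{26}$$

*Proof.* Write $f^\circ=\dot f+fd=f_t+\operatorname{div}(fu)$, so that $\frac d{dt}\int f=\int f^\circ$. Direct computation gives

$$\begin{gathered}\operatorname{div}\dot u=\xi-2J,\qquad\operatorname{curl}\dot u=\omega^\circ,\qquad J^\circ=\operatorname{cof}\nabla u:\nabla\dot u,\\ G^\circ=h\xi-\rho\lambda'd^2-\rho\dot\theta,\qquad(\partial_if)^\circ=\partial_i(f^\circ)-\partial_j(f\partial_iu^j),\\ Q^\circ=2hd\xi+2\mu\omega\omega^\circ-(h+\rho\lambda')d^3-\mu\omega^2d-4\mu J^\circ .\end{gathered}\tag{27}$$

We use throughout that $|\rho\lambda'|\le Ch$ and $\|\nabla u\|_4^4\le C\int(d^4+\omega^4)\le C\Gamma^2S$.

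Testing the momentum equation with $\dot u$ gives

$$A^2=-\int G\xi+2\int GJ-\mu\int\omega\omega^\circ .$$

Wente's inequality now gives (23). Adding twice this identity to $S'=\int Q^\circ$, and using $\int J^\circ=0$, we obtain

$$S'+2A^2=\int\big(2P\xi+4GJ-(h+\rho\lambda')d^3-\mu\omega^2d\big).$$

This proves (24).

Applying the operation $\circ$ to the momentum equation gives

$$\rho D_t\dot u=\nabla G^\circ+\mu\nabla^\perp\omega^\circ-\partial_j\big(G\nabla u^j+\mu\omega\nabla^\perp u^j\big).$$

Testing with $\dot u$, we find

$$\tfrac12(A^2)'=-\int G^\circ\xi+2\int G^\circ J-\mu\int(\omega^\circ)^2+O(\Gamma\sqrt S\,H).$$

Moreover,

$$\int G^\circ J=\frac d{dt}\int GJ-\int G(J^\circ-Jd)=\frac d{dt}\int GJ+O(\Gamma\sqrt S\,H+\Gamma^2S).$$

Consequently,

$$\tfrac12E_1'+\int\big(h\xi^2+\mu(\omega^\circ)^2\big)=\int\rho\dot\theta\,\xi+O(\Gamma\sqrt S\,H+\Gamma^2S).$$

By (27), the integral on the left is at least $cH^2-C\Gamma^2S$. By (17), the integral on the right is at most $C\sqrt{\tau B}\,H$. This proves (25).

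Finally, testing the temperature equation with $\dot K$ gives

$$\tfrac12E_2'+c_vB=\int\Big(\tfrac12d|\nabla K|^2-\partial_iu^j\,\partial_iK\,\partial_jK\Big)-\int KQ^\circ-\int Pd\,\dot K .$$

Since $Q-Pd=Gd+\mu\omega^2-4\mu J$, the temperature equation and (17) imply

$$\|\Delta K\|_2\le C\sqrt{R\tau B}+C\Gamma\sqrt S .\tag{28}$$

The first integral is at most $C\sqrt S\|\nabla K\|_4^2\le C\sqrt S\,k\|\Delta K\|_2$. By (27), the second is bounded by $Ck(\sqrt S\,H+\Gamma S)$. Since $\theta^2\kappa\le Ck^2$, the third is bounded by $Ck\sqrt{RSB}$. This proves (26). ∎

**Proposition 7.** *The quantities $R,S,A,Z$ are bounded on $[0,T)$, and $H^2+B\in L^1(0,T)$.*

*Proof.* **Step 1: the functional.** Normalize by

$$a^2=\frac{A^2}N,\qquad z^2=\frac{\tau Z^2}N,\qquad\delta=\frac{H^2+\tau B}{N^2},\qquad\varphi=S^2\log^{10}S,$$

and define

$$Y=C_2\varphi+\frac{E_1+C_1\tau E_2}N .$$

The weight $\tau$ exceeds every power of $\log R$, up to a constant, but is far smaller than $N$. The factor $\log^{10}S$ will absorb the remaining logarithms from Lemma 5.

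Choose $C_1\ge1$ so large that (25), (26) and Young's inequality give

$$E_1'+C_1\tau E_2'+c(H^2+\tau B)\le C\Gamma^2S+CR^{3/2}k^2S .\tag{29}$$

Let $Y_0=\varphi+a^2+z^2$. The quantity $M$ of Lemma 5 is at most $CRY_0$. By Wente's inequality and (20),

$$\frac4N\Big|\int GJ\Big|+\frac{2C_1\tau}N\int KQ\le CS\big(a+z\log^{1/2}Y_0\big)\le\tfrac12Y_0+C\varphi .$$

The last step uses Young's inequality and $S^2\log Y_0\le\varepsilon Y_0+S^2\log(S^2/\varepsilon)$. So for large $C_2$ we have $e\le\frac12Y_0\le Y\le CY_0$, and each term of $Y$ is $O(Y)$. Considering the cases $S\le Y^{1/4}$ and $S>Y^{1/4}$, we also get

$$S\log^5Y\le C\sqrt Y .\tag{30}$$

**Step 2: the differential inequality.** Put

$$\mathcal R=\frac{a^2S\log^{10}S+\delta}Y,\qquad\Omega=b+\sqrt{b\delta/Y}.$$

Then $\Omega\le\varepsilon\mathcal R+C_\varepsilon b$ for every $\varepsilon>0$.

By (19) and $\delta\le bY(\Omega/b)^2$, we have $M+B\le C(RY)^C(\Omega/b)^2$. Thus $\mathcal L\le C\log(RY)+2\log(\Omega/b)$, and for each $j>0$,

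$$b\,\mathcal L^j\le C_j\Omega\log^jR\,\log^jY .$$

Now use (21), which also gives $k^2\le CZb\mathcal L^{7/2}$. Since $Z=zR^{3/8}\log^{1/2}R$, we obtain with (30)

$$z\le C\Omega\log^{5/2}Y,\qquad R^{-1/2}k^2S\le C\Omega\,zS\log^{7/2}Y\le C\Omega Y .\tag{31}$$

Differentiate $Y$ using (24) and (29). The derivatives of the weights $1/N$ and $\tau/N$ contribute $O(YR'/R)$. Hence

$$\frac{Y'}N+c\mathcal RY\le C\Big(\frac{R'}{R^2}Y+\sqrt{V\delta}\,S\log^{10}S+\frac\Gamma N\varphi+\frac{\Gamma^2}{N^2}S+R^{-1/2}k^2S\Big).$$

The last term is covered by (31). Since $V\log^{10}S\le C(V^{1+\varepsilon_0}+S)\le Cb$, the second is at most $C\sqrt{b\delta Y}\le C\Omega Y$.

For the terms containing $\Gamma$, use $d=G/h+\nu\theta$, (17) and (18):

$$\frac\Gamma N\le C\Big(a+R^{-20}(b\delta)^{1/4}+R^{-1/2}k^{1/(1+\alpha)}\Big).$$

We treat the three summands in turn.

- For the first, $a\varphi+a^2S\le\varepsilon\mathcal RY+C_\varepsilon bY$.
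- For the second, the definition of $R$ gives $\varphi\le R^{20}S^2$. Its contribution is therefore bounded by
$$(b\delta)^{1/4}S^2+\sqrt{b\delta}\,S\le S^3+2\sqrt{b\delta}\,S\le C\Omega Y .$$
- For the third, let $\sigma=1/(1+\alpha)<1$. Then $k^\sigma\varphi\le Ck^\sigma S^{3-\sigma}\le C(k^2S+S^3)$ and $k^{2\sigma}S\le k^2S$. By (31), its contribution is at most $C\Omega Y$.

Since $N$ is nondecreasing and $\log Y>0$, we conclude that

$$\Big(\frac{\log Y}N\Big)'+c\mathcal R\le Cb+C\frac{R'}{R^2} .$$

The right side is integrable on $(0,T)$ by Proposition 3. Therefore

$$\log Y\le CN,\qquad\int_0^T(\mathcal R+\Omega)\,dt\le C .\tag{32}$$

**Step 3: $a\le C(\Omega+\mathcal R)$.** We may assume $a\ge C_*\Omega$ with $C_*$ large. In particular, $a\ge S+V^{1+\varepsilon_0}$. Dividing (23) by $N$ gives $a^2\le C\sqrt{(S+V)\delta}+CaS$, and hence

$$\delta\ge\frac{ca^4}{S+V}.$$

By (31), $Y\le C(\varphi+a^2\log^5Y)$. This implies $\log Y\le C\log a$, and so

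$$aY\le C\big(a^2S\log^{10}S+a^3\log^5a\big).$$

If $S\ge a/\log^5a$, then $a^2S\log^{10}S\ge ca^3\log^5a$. Otherwise $S+V\le Ca/\log^5a$, and then $\delta\ge ca^3\log^5a$. In both cases $aY\le C\mathcal RY$, as required.

**Step 4: Osgood's argument.** We have $(b\delta)^{1/4}\le\Omega+\sqrt Y$. By (31) and (32), $\sqrt Y\le CR^{10}(\Omega+a)$. Thus (18) and Step 3 give

$$\frac{\|F\|_\infty}N\le C(\Omega+\mathcal R)\in L^1(0,T).$$

By (32), $\sup_{s\le t}\log S(s)\le CR(t)\log R(t)$, which is less than $R(t)^2$ when $R(t)$ is large. So, above a fixed constant, $R(t)$ equals $\sup_{s\le t}\|\rho(s)\|_\infty$.

Along trajectories with $\rho>0$ we have $D_t\Lambda(\rho)=-G-P\le\|F\|_\infty$. Hence

$$R(t)\le r(t):=\Lambda^{-1}\Big(C+\int_0^t\|F\|_\infty\Big).$$

Differentiating, we get

$$\frac{h(r)\,r'}{r^2\log r}=\frac{\|F\|_\infty}{r\log r}\le\frac{\|F\|_\infty}N .$$

The divergence in (5) forces $r$, and hence $R$, to be bounded. The other assertions follow from (32). ∎

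## 6. Proof of Theorem 1

By Proposition 7, (17) and (19), the functions $\rho$ and $\theta^{-1}$ are bounded, and so is $\|\nabla u\|_j$ for each $2\le j<\infty$. Let $\mathcal D=1+H^2+B\in L^1(0,T)$, and write $\|f\|=\|f\|_2+\|f\|_q$.

Apply (8) to $\dot u-\overline{\dot u}$. With $j=2$ it gives $|\overline{\dot u}|\le C(A+H)$, and then $\|\rho\dot u\|\le C\sqrt{\mathcal D}$. Together with (18), (21) and (28), this yields

$$\Gamma+\|\theta\|_\infty+\|\nabla F\|+\|\nabla\theta\|\le C\sqrt{\mathcal D}.$$

Morrey's inequality gives $|u(x)-u(y)|\le C|x-y|^{1/2}$. Averaging against $\rho(y)\,dy$ gives $|u|\le CW^{1/2}$.

Put $\varrho=\bar x^{a_0}\rho$ and $\psi=a_0\log\bar x$. Then

$$D_t\varrho=\varrho\,(u\cdot\nabla\psi-d),\qquad|\nabla\psi|\le CW^{-1},\qquad|\nabla^2\psi|\le CW^{-2}.$$

So $\varrho$ is bounded in $L^1\cap L^\infty$, and $\|\nabla(u\cdot\nabla\psi)\|\le C$.

Let $X=e+\|\nabla\varrho\|$, so that $\|W\nabla\rho\|\le CX$. From

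$$h\nabla d=\nabla G+\rho\nabla\theta+(\theta-\lambda'(\rho)d)\nabla\rho\tag{33}$$

and the div–curl estimate, we obtain $\|\nabla^2u\|\le C\sqrt{\mathcal D}\,X$. The Beale–Kato–Majda inequality then gives $\|\nabla u\|_\infty\le C\mathcal D\log X$. Differentiating the equation for $\varrho$ in space, we find

$$X'\le C(1+\|\nabla u\|_\infty)X+C\|\nabla^2u\|\le C\mathcal D\,X\log X .$$

Hence $X$ is bounded.

Choose $j\ge4$ with $2j/(j-2)\le q$. By (33), (8) and (19),

$$\|\nabla^2u\|_2\le C(A+Z)+C\big(\|\theta/W\|_j+\|d\|_j\big)X\le C .$$

Also $\|\sqrt\rho\,\theta\|_2\le C$ by (8).

Thus, for almost every $t<T$, the state at time $t$ satisfies (3) with $g_1=-\sqrt\rho\,\dot u$ and with bounds independent of $t$. Restarting the local solution close to $T$ extends it beyond $T$ in the class (4). This contradiction shows that the solution is global. Restart lifespans are locally bounded below, so local uniqueness gives global uniqueness.

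Return to the original time origin. The conservation laws were noted in Section 2. The decay of $\rho$ follows from $\bar x^{a_0}\rho\in W^{1,q}\subset L^\infty$. Finally, integrating $D_t(\theta-\theta_0)=\dot\theta-u\cdot\nabla\theta_0$ along the flow and using (4), we get on every finite interval $[0,T]$

$$\|\sqrt\rho\,(\theta-\theta_0)(t)\|_2\le\int_0^t\big(\|\sqrt\rho\,\dot\theta\|_2+\|\sqrt\rho\,u\|_\infty\|\nabla\theta_0\|_2\big)\,ds\le C_T\sqrt t .$$

This completes the proof. ∎
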